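\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ic}{\mathcal{I}}
\DeclareMathOperator{\sech}{sech}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Blow-up for KdV-type equations]{Almost everywhere blow-up for KdV-type equations \\ with quadratic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large time behavior of real solutions to
\[
\dt u + \frac13 \dx^3 u = c_1 u \dx^2 u + c_2 (\dx u)^2
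\]
on the line, an equation known to be locally well-posed in Sobolev spaces with bounded primitives.
Assume that $c_1 \neq 0$ and $c_2/c_1<1$.
We show that almost every initial datum in a weighted Sobolev space, in the sense of prevalence, gives a solution whose $H^1$ norm blows up in finite time in both time directions.
Blow-up data are also dense in the Schwartz space. In particular, they can be arbitrarily small.
Moreover, no solution other than zero stays bounded, and the shortest lifespan for data of size $\eps$ is $\eps^{-2}$ up to a logarithm.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the global existence of real valued solutions to the Korteweg-de Vries (KdV) type equation
\begin{equation} \label{KdV}
\dt u + \frac13 \dx^3 u = c_1 u \dx^2 u + c_2 (\dx u)^2, \quad u(0)=u_0,
\end{equation}
where $x \in \R$ and $c_1, c_2 \in \R$.

When $c_1=0$, the derivative $\dx u$ solves the KdV equation, and smooth solutions are global \cite{BonSmi75}.
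When $c_1 \neq 0$, the term $u \dx^2 u$ is a diffusion of indefinite sign.
It multiplies a high frequency wave by the exponential of an integral of $u$ along its path.
This is the source of the Mizohata-type condition in the linear theory \cite{Miz85, Tar95, AmbWri13}, and of the failure of the iteration argument in $H^s(\R)$ found by Pilod \cite{Pil08}.
Local solutions were constructed in weighted Sobolev spaces by Kenig, Ponce, and Vega \cite{KPV94}, and in the spaces $l^1H^s$ by Harrop-Griffiths \cite{Har15}.
Following Ozawa \cite{Oza98}, Hirayama, Kinoshita, and Okamoto \cite{HKO20} worked in the space $\X^s$ of those $f \in H^s(\R)$ whose primitive exists as an improper integral and is bounded, with
\[
\| f \|_{\X^s} := \| f \|_{H^s} + \sup_{x \in \R} \left| \int_{-\infty}^x f(y) dy \right| .
\]

\begin{thm}[Theorem 1.1 in \cite{HKO20}] \label{LWP}
For $s \ge 1$, \eqref{KdV} is locally well-posed in $\X^s$ with a locally Lipschitz flow map, on a time interval $[-T,T]$ determined by $\| u_0 \|_{\X^1}$ alone.
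\end{thm}

Thus each $u_0 \in \X^s$ has a maximal interval of existence $(-T_-(u_0), T_+(u_0))$, which is independent of $s$.
It is natural to ask whether this interval is $\R$, at least for small, smooth, and localized data.
The recent work of Jeong and Oh \cite{JeoOh23} and of Kondo and Okamoto \cite{KonOka26} on nonlinear Mizohata conditions deals with instantaneous ill-posedness, and Chen, Chen, and Wang \cite{CCW26} treat cubic nonlinearities.
We know of no earlier result on the formation of singularities for \eqref{KdV}.

Throughout the paper, we assume that
\begin{equation} \label{sign}
c_1 \neq 0, \quad \kappa := 1 - \frac{c_2}{c_1} >0.
\end{equation}
This includes the model equation $\dt u + \frac13 \dx^3 u = u \dx^2 u$.
Let $\Sc$ be the Schwartz space and $Z^{s,k} := H^s(\R) \cap L^2(|x|^{2k} dx)$.
Our main result says that blow-up is the rule.

\begin{thm} \label{BU}
Assume \eqref{sign}.
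\begin{enumerate}
\item[(i)] Let $k \ge 3$ and $s \ge 2k$. There is $g \in Z^{s,k}$ such that, for every $f \in Z^{s,k}$,
\[
T_+(f+\theta g)<\infty \quad \text{and} \quad T_-(f+\theta g)<\infty \quad \text{for almost every } \theta \in \R.
\]
\item[(ii)] For every $f \in \Sc$, there is $g \in \Sc$ such that $T_\pm (f+\theta g)<\infty$ for every $\theta \neq 0$.
\end{enumerate}
In both cases, $\limsup \| \dx u(t) \|_{L^2} = \infty$ at each end of the interval of existence.
\end{thm}

\begin{rmk}
The data with $T_+=\infty$ form a $G_\delta$ set.
Part (i) therefore means that blow-up is prevalent in $Z^{s,k}$, that is, it holds for almost every datum in the sense of Hunt, Sauer, and Yorke \cite{HSY92}.
Part (ii) shows that blow-up data are dense in $\Sc$.
With $f=0$, it gives a Schwartz function all of whose nonzero multiples blow up.
\end{rmk}

A weaker conclusion holds without any exceptional set.

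\begin{thm} \label{GR}
Assume \eqref{sign}. There is $\delta_0 = \delta_0(\kappa)>0$ such that every nonzero $u_0 \in \X^1$ satisfies either $T_+(u_0)<\infty$ or
\[
\sup_{x \in \R} \left| \int_{-\infty}^x u(t,y) dy \right| \ge t^{\delta_0} \quad \text{for all large } t.
\]
\end{thm}

We also show that the existence time given by Theorem \ref{LWP} is optimal up to a logarithm.

\begin{thm} \label{LS}
Assume \eqref{sign} and let $s \ge 1$. There are $c,C>0$ such that, for small $\eps>0$,
\[
c \eps^{-2} \le \inf \{ T_+(u_0) \colon u_0 \in \Sc, \ \| u_0 \|_{\X^s} \le \eps \} \le C \eps^{-2} \log (1/\eps).
\]
\end{thm}

\begin{rmk}
The proof is by contradiction and gives neither the profile nor the location of the singularity.
It uses waves that are present in the tails of the data.
We do not decide whether every nonzero solution blows up, and we make no claim for $c_2/c_1 \ge 1$.
\end{rmk}

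We now describe the proof.
Put $v(t,x) := -3c_1 u(3t,x)$.
Then $\frac{d}{dt} \int v\, dx = \kappa \int (\dx v)^2 dx$, so every wave adds to the mass $\int v \, dx$.
On the other hand, a fast wave that crosses a region of mass $M$ is amplified by $e^{M/3}$.
These two effects feed each other.

First, we show in \S \ref{S:growth} that every nonzero global solution produces mass at a polynomial rate.
An incoming wave whose size is a power of $1/N$, where $N$ is its frequency, is then amplified beyond any power of $N$ once the mass is much larger than $\log N$.
Second, we prove in \S \ref{S:amp} that such a wave forces the production of much more mass in a very short time.
Third, we iterate this in \S \ref{S:proof} with a sequence of waves, and infinite mass is produced in finite time.

The difficulty is that the only available bound on the solution is the one assumed for contradiction, namely a bound on $\iint (\dx v)^2 dxdt$.
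It allows arbitrarily strong concentration.
We use the pigeonhole principle to find strips and time intervals on which this integral is small, and we show that $v \in L_t^3 L_x^\infty$ there (Lemma \ref{lem:epsreg}).
In \S \ref{S:energy}, we construct energies of every order whose growth is controlled by just these two scale invariant quantities.

Several tools come from earlier work.
The gauge transformation is that of \cite{HayOza94, Oza98, HKO20}.
Local smoothing with moving weights goes back to Kato \cite{Kat83} and to Isaza, Linares, and Ponce \cite{ILP15}.
Energy corrections of the kind we use appear in Kwon \cite{Kwo08}, and we find ours by the symbolic calculus of Gel'fand and Dikii \cite{GelDik75}.
Testing against a wave packet is the usual way to prove that a Mizohata condition is necessary \cite{Miz85, JeoOh23, KonOka26}.
Data made of waves arriving from infinity occur in the dispersive blow-up of Bona and Saut \cite{BonSau93}, which is a linear focusing effect and leaves the Sobolev norms finite.
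Blow-up through successive amplification of higher frequencies was used for the forced Euler equations by C\'ordoba and Mart\'inez-Zoroa \cite{CorMar23}.

\subsection{Notation}

From now on, we work with $v$ and write $v_j := \dx^j v$. The equation becomes
\begin{equation} \label{eq:v}
\dt v + v_3 + \dx (v v_1) = \kappa v_1^2, \quad v(0)=h,
\end{equation}
and $T_\pm (h)$ refers to \eqref{eq:v}.
We set
\[
V(t,x) := \int_{-\infty}^x v(t,y) dy, \quad E(t) := \int_\R v_1^2 dx, \quad \mu (t,L) := \int_0^t \int_{-L}^\infty v_1^2 dx dt'.
\]
We fix $\phi \in C_c^\infty ((-1,1))$ with $\phi \ge 0$ and $\int \phi =1$.
Implicit constants may depend on $\kappa$ and on the orders of derivatives and weights.

\section{Lemmas}

In this section, $v \in C([0,T];\X^1)$ solves \eqref{eq:v}.
Let $\Phi$ be smooth with $\Phi'$ compactly supported.
If $\Phi$ vanishes near $+\infty$, or if $v$ is a Schwartz solution, then
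\begin{equation} \label{mass}
\frac{d}{dt} \int \Phi v \, dx = \kappa \int \Phi v_1^2 dx + B_\Phi (t), \quad B_\Phi := \int (\Phi' v v_1 - \Phi'' v_1) dx.
\end{equation}
We define the local mass and the local energy by
\[
m_\ell (t,x) := \int \phi \Big( \frac{y-x}{\ell} \Big) v(t,y) dy, \quad e_\ell (t,x) := \int_{x-\ell}^{x+\ell} v_1(t,y)^2 dy.
\]
Then $|m_\ell (t,x)| \lesssim \| V(t) \|_{L^\infty}$ and, for $|y-x| \le \ell$,
\begin{equation} \label{Poin}
|v(t,y) - \ell^{-1} m_\ell (t,x)| \le \int_{x-\ell}^{x+\ell} |v_1| dy \le (2 \ell e_\ell (t,x))^{\frac12}.
\end{equation}
We say that $\Phi$ is adapted to $(x,\ell)$ if $\Phi'$ is supported in $[x-\ell,x+\ell]$ and $|\Phi| + \ell |\Phi'| + \ell^2 |\Phi''| \lesssim 1$.

The first lemma controls the local mass at large scales.

\begin{lem} \label{lem:mean}
Let $J$ be a time interval. Assume that $\int_J e_\ell (t,x) dt \le \mu$ and $\vartheta := (\ell^{-3} |J| \mu)^{\frac12} \le 1$.
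Then, for $t,t' \in J$ and $\Phi$ adapted to $(x,\ell)$,
\begin{gather*}
1+|m_\ell (t,x)| \le e^{C\vartheta} \left( 1+|m_\ell (t',x)| + C\mu \right), \\
\int_J |B_\Phi| dt \lesssim \vartheta \left( 1+|m_\ell (t',x)| \right) + \mu.
\end{gather*}
\end{lem}

\begin{proof}
By \eqref{Poin}, $|B_\Phi| \lesssim \ell^{-\frac32} e_\ell^{\frac12} (1+|m_\ell|) + e_\ell$.
By \eqref{mass}, $|\dt m_\ell|$ satisfies the same bound.
Since $\int_J \ell^{-\frac32} e_\ell^{\frac12} dt \le \vartheta$, Gronwall's inequality gives the first estimate, and the second follows from it.
\end{proof}

The second lemma controls all smaller scales when the energy integral is small.
Here $\mathcal{M}$ is the Hardy-Littlewood maximal operator.

\begin{lem} \label{lem:epsreg}
There is $\eps_0 \in (0,1)$ with the following property.
Let $B \ge 1$, $J=[t_0,t_0']$, and $|J| \le \ell_0^3$.
Assume that $\int_J e_{\ell_0}(t,x) dt \le \eps_0$ and that $|m_\ell (t_0,x)| \le B$ for all $\ell \le \ell_0$.
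Then, for $t \in J$,
\[
|v(t,x)|^3 \lesssim_B \ell_0^{-3} + e_{\ell_0}(t,x), \quad
v(t,x)^2 \lesssim_B \ell_0^{-2} + \mathcal{M} \big( \mathbf{1}_{[x-\ell_0,x+\ell_0]} v_1(t) \big)(x).
\]
The assumption on $m_\ell (t_0,x)$ holds with $B=1$ if $|v(t_0)| \le \ell_0^{-1}$ on $[x-\ell_0,x+\ell_0]$.
\end{lem}

\begin{proof}
We show by induction on $j$ that $|m_\ell (t,x)| \le 2B$ for $t \in J$ and $\ell = 2^{-j} \ell_0$.
It suffices to find $t' \in J$ with $|t-t'| \le \ell^3$ and $|m_\ell (t',x)| \le B + 2\eps_0^{1/2}$.
Indeed, Lemma \ref{lem:mean} then applies between $t'$ and $t$ with $\vartheta \le \eps_0^{1/2}$.

If $t-t_0 \le \ell^3$, which is always the case for $j=0$, we take $t'=t_0$.
Otherwise, we choose $t' \in [t-\ell^3,t]$ with $e_{\ell_0}(t',x) \le \eps_0 \ell^{-3}$.
By \eqref{Poin} and the induction hypothesis,
\[
|m_\ell (t',x)| \le \tfrac12 |m_{2\ell}(t',x)| + 2\eps_0^{1/2} \le B + 2\eps_0^{1/2}.
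\]
Hence $|v(t,x)| \le 2B/\ell + \int_{x-\ell}^{x+\ell} |v_1| dy$ for all these $\ell$, and we optimize in $\ell$.
\end{proof}

The third lemma supplements Theorem \ref{LWP}.

\begin{lem} \label{lem:cont}
If $T_+(h)<\infty$, then $\limsup_{t \to T_+} E(t) = \infty$.
If $h \in \Sc$, then $v(t) \in \Sc$, locally uniformly on the interval of existence.
\end{lem}

\begin{proof}
Suppose that $T_+<\infty$ and $E$ is bounded.
Lemma \ref{lem:mean} with a large fixed $\ell$ and \eqref{Poin} show that $v$ is bounded.
Then $V$ is bounded by \eqref{mass}, and $\| v \|_{L^2}$ is bounded because $\frac{d}{dt} \int v^2 = 2(1+\kappa) \int v v_1^2$.
This contradicts Theorem \ref{LWP}.

If $h \in \Sc$, then $v \in C([0,T];H^n)$ for all $n$ and all $T<T_+$.
Let $w := (\langle x \rangle^{-k} + \eta)^{-1}$ with $0<\eta<1$.
Integration by parts, and interpolation on unit intervals, give
\begin{gather*}
\frac{d}{dt} \| wv \|_{L^2}^2 \lesssim_v \| wv \|_{L^2}^2 + \| wv \|_{L^2} \| w^{1-\frac1k} v_2 \|_{L^2}, \\
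\| w^{1-\frac1k} v_2 \|_{L^2} \lesssim \| wv \|_{L^2}^{1-\frac1k} \| v \|_{H^{2k}}^{\frac1k},
\end{gather*}
uniformly in $\eta$. We apply Gronwall's inequality, let $\eta \to 0$, and interpolate.
\end{proof}

If $v$ solves \eqref{eq:v}, so does $-v(-t,-x)$.
Since $\Sc$ is dense in $Z^{6,3}$ and $Z^{6,3} \subset \X^1$, we have
\begin{equation} \label{reverse}
T_-(h) = T_+(-h(-\,\cdot)) \quad \text{for } h \in Z^{6,3}.
\end{equation}

\section{Growth of the mass} \label{S:growth}

\begin{prop} \label{prop:growth}
There is $\delta = \delta (\kappa) \in (0,1]$ such that, if $h \in \X^1 \setminus \{0\}$ and $T_+(h)=\infty$, then
\[
\int_0^{L^3} \int_{-L}^L v_1^2 dx dt \ge L^\delta \quad \text{for all large } L.
\]
\end{prop}

\begin{proof}
\emph{Step 1. We have $\int_0^\infty E \, dt = \infty$.}
Suppose not, and choose $t_0$ with $\int_{t_0}^\infty E \, dt \le \eps_0$.
By uniqueness, $v(t_0) \neq 0$.
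Constants in this step may depend on $v(t_0)$.
Lemma \ref{lem:epsreg}, with $B \sim 1+\| V(t_0) \|_{L^\infty}$ and $\ell_0 \to \infty$, gives
\begin{equation} \label{LinfE}
\| v(t) \|_{L^\infty}^3 \lesssim E(t) \quad \text{for } t \ge t_0.
\end{equation}
Let $\gamma := \frac23 (1+\kappa)$ and $F(t) := \int e^{\gamma V} v^2 dx$.
For smooth solutions, $\dt V = -v_2 - vv_1 + \kappa \int_{-\infty}^x v_1^2 dy$.
Integrating by parts, we find that $e^{\gamma V} v v_1^2$ enters $F'$ with the coefficient $2+2\kappa-3\gamma=0$, and that
\[
F' = \frac{\gamma^2 (\gamma-1)}{4} \int e^{\gamma V} v^5 dx + \kappa \gamma \int e^{\gamma V} v^2 \Big( \int_{-\infty}^x v_1^2 dy \Big) dx.
\]
Thus $F(t) \ge F(t_0) \exp (-C \int_{t_0}^t \| v \|_{L^\infty}^3 dt')$.
This extends to $\X^1$ solutions by approximation.
By \eqref{LinfE}, $\inf_{t \ge t_0} F(t)>0$.

There is a sequence of times $t \to \infty$ with $tE(t) \le 1$.
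For such $t$, put $\ell := t^{\frac13}$ and $\mu_x := \int_{t_0}^t e_\ell (t',x) dt' \le \eps_0$.
Lemma \ref{lem:mean} applies on $[t_0,t]$ with $\vartheta \le \mu_x^{1/2}$.
Taking $\Phi (y) = \int_{(y-x)/\ell}^\infty \phi$ in \eqref{mass}, we see that the weighted mean of $V(t)$ over $[x-\ell,x+\ell]$ is bounded.
Since $\| v(t) \|_{L^\infty} \lesssim \ell^{-1}$, we get $\| V(t) \|_{L^\infty} \lesssim 1$.

Lemma \ref{lem:mean} also gives $|m_\ell (t,x)| \lesssim |m_\ell (t_0,x)| + \mu_x^{1/2}$.
Since $\int \mu_x dx \le 2\ell$, \eqref{Poin} yields
\[
\| v(t) \|_{L^2} \lesssim \| \ell^{-1} m_\ell (t_0) \|_{L^2} + \ell^{-\frac12} + \ell E(t)^{\frac12}.
\]
The right side tends to zero, the first term by Plancherel's theorem.
Hence $F(t) \to 0$ along the sequence, which is a contradiction.

\emph{Step 2.}
Let $\eta = \eta (\kappa)>0$ be small, and set
\begin{gather*}
M_j := (1+\eta)^j \eta^{-1} (1+\| V(0) \|_{L^\infty}), \quad L_j := 4^j L_0, \\
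T_j := L_j^3/M_j, \quad Q_j := [0,T_j] \times [-L_j,L_j].
\end{gather*}
We claim that $\iint_{Q_j} v_1^2 \ge M_j$ for all $j$.
This implies the proposition for any $\delta < \log (1+\eta)/\log 4$.
By Step 1, the claim holds for $j=0$ if $L_0$ is large.
Suppose that it holds for $j$ and fails for $j+1$. Then
\begin{equation} \label{annulus}
\iint_{Q_{j+1} \setminus Q_j} v_1^2 dxdt < \eta M_j.
\end{equation}
We apply Lemma \ref{lem:mean} with $x = \pm 2L_j$, $\ell = L_j$, $J=[0,T_{j+1}]$, and $\mu = \eta M_j$, for which $\vartheta^2 \le 64 \eta$.
It gives $|m_{L_j}(t,\pm 2L_j)| \lesssim \eta M_j$ on $J$.

Let $0 \le \Phi \le 1$ be a cutoff at scale $L_j$ which equals $1$ on $[-L_j,L_j]$ and is supported in $[-3L_j,3L_j]$.
The same lemma, applied to the two edges of $\Phi$, gives $\int_J |B_\Phi| dt \lesssim \eta M_j$.
For $t \in [T_j,T_{j+1}]$, we obtain from \eqref{mass} and \eqref{Poin} that
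\[
(\kappa - C\eta) M_j \le \int \Phi v \, dx \le C \eta M_j + C L_j^{\frac32} \Big( \int_{-3L_j}^{3L_j} v_1^2 dx \Big)^{\frac12}.
\]
Since $T_{j+1}-T_j \ge T_j$, the left side of \eqref{annulus} is at least $c\kappa^2 M_j^2 L_j^{-3} T_j = c \kappa^2 M_j$.
This is a contradiction for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GR}]
Take $\Phi (x) = \psi (x/L)$ in \eqref{mass}, where $\psi$ is a cutoff equal to $1$ near $0$, and let $L \to \infty$.
We get $\kappa \int_0^t E \, dt' \lesssim \| V(t) \|_{L^\infty} + \| V(0) \|_{L^\infty}$.
By Proposition \ref{prop:growth}, any $\delta_0<\delta/3$ works.
\end{proof}

\section{Energy estimates with a gauge transformation} \label{S:energy}

In this section and the next, $v$ is a Schwartz solution.
We normalize the gauge at $+\infty$:
\[
U(t,x) := -\int_x^\infty v \, dy, \quad W := e^{\frac23 U}, \quad K(t,x) := \int_x^\infty v_1^2 dy.
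\]
Then $\dx U = v$ and $\dt U = -v_2 - vv_1 - \kappa K$.
The sign of $\kappa$ gives an upper bound for the gauge.

\begin{lem} \label{lem:eU}
For $y \in \R$ and $\ell>0$, the function $G(t) := \int \sech (\frac{x-y}{\ell}) e^{U} dx$ satisfies
\[
G' \lesssim \big( \ell^{-3} + \| v(t) \|_{L^\infty (y,\infty)}^3 \big) G.
\]
\end{lem}

\begin{proof}
We have $\dt e^U = -\dx^3 e^U + \dx (v^2 e^U) - \kappa K e^U$.
With $\varphi := \sech (\frac{x-y}{\ell})$, it follows that $G' \le \int (\varphi''' - \varphi' v^2) e^U dx$.
Now use that $\varphi' \ge 0$ for $x \le y$, that $|\varphi^{(j)}| \lesssim \ell^{-j} \varphi$, and that $\ell^{-1} v^2 \le \ell^{-3} + |v|^3$.
\end{proof}

\subsection{Corrected energy densities}

We consider polynomials in $v_0=v, v_1, v_2, \dots$.
The monomial $v_{j_1} \cdots v_{j_d}$ has \emph{degree} $d$, \emph{order} $\max_i j_i$, and \emph{weight} $\sum_i (j_i+1)$.
It contains $\sum_i j_i$ derivatives.

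\begin{lem} \label{lem:alg}
Let $n \ge 2$. There is a polynomial $\widetilde P$ of weight $2n+2$ and order at most $n-1$ such that, for every $\Lambda \in \R$, the density $P := v_n^2 + \widetilde P + \Lambda v^{2n+2}$ satisfies
\begin{equation} \label{density}
\dt (WP) = 3 \dx (W v_{n+1}^2) + \sum_{k=1}^{2n+3} \dx^k (W J_k) + WQ - \frac23 \kappa K W P.
\end{equation}
Here $J_k$ and $Q$ are polynomials of order at most $n$ and of weights $2n+5-k$ and $2n+5$, respectively, and every monomial in $Q$ has degree at least $5$.
\end{lem}

\begin{proof}
For a polynomial $P$, we have $\dx (WP) = W DP$ and $\dt (WP) = W \mathcal{T} P - \frac23 \kappa KWP$, where $D := \dx + \frac23 v$ and
\[
\mathcal{T} P := \sum_j \frac{\partial P}{\partial v_j} \dx^j \left( -v_3 - vv_2 + (\kappa-1) v_1^2 \right) - \frac23 (v_2+vv_1) P.
\]
Let $\mathcal{T}_0 P := -\sum_j v_{j+3} \partial P/\partial v_j$.
It commutes with $\dx$. Both $\mathcal{T}-\mathcal{T}_0$ and $D-\dx$ raise the degree.
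We use two algebraic facts.

(a) Suppose that the highest derivative $v_k$, $k \ge 1$, of a monomial occurs only once.
The monomial is then $v_k v_{k-1}^r G$ with $G$ of order at most $k-2$, and it equals $-v_{k-1}^{r+1} \dx G/(r+1)$ modulo the range of $\dx$.
Repeating this, we can make the order at most half the number of derivatives.
Since $\dx G = DG - \frac23 vG$, the same holds modulo the range of $D$, at the cost of terms with higher degree and fewer derivatives.

(b) We identify $v_{j_1} \cdots v_{j_d}$ with the symmetrization of $\xi_1^{j_1} \cdots \xi_d^{j_d}$, and denote the elementary symmetric polynomials by $\sigma_i$.
For $d=3,4$, the operator $\dx$ is multiplication by $\sigma_1$, and $\mathcal{T}_0$ is multiplication by $-\sum \xi_i^3 \equiv -3\sigma_3 \pmod{\sigma_1}$.

We have $\mathcal{T}_0 (v_n^2) = \dx J$ with $J := 3v_{n+1}^2 - \dx^2 (v_n^2)$.
The cubic terms of $\mathcal{T}(v_n^2) - DJ$ that contain an undifferentiated factor add up to
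\[
-2 v v_n v_{n+2} - \frac23 vJ = -\frac13 v \dx^2 (v_n^2) \equiv -\frac13 v_2 v_n^2
\]
modulo the range of $\dx$.
Hence the cubic part is divisible by $\sigma_3$ modulo $\sigma_1$.
By (b), adding a suitable cubic polynomial $P_3$ to $v_n^2$ turns it into a total derivative.

The quartic terms that then remain modulo the range of $D$ contain $2n+1$ derivatives.
A symmetric polynomial of odd degree in four variables lies in the ideal generated by $\sigma_1$ and $\sigma_3$.
So these terms are removed in the same way by a quartic polynomial $P_4$.
The polynomials $P_3$ and $P_4$ contain $2n-1$ and $2n-2$ derivatives. By (a), we may choose each of them of order at most $n-1$.

Set $\widetilde P := P_3+P_4$.
Since $2n+2 \ge 6$, we obtain $\mathcal{T} P = D(J+\widetilde J) + Q$, where $\widetilde J$ has degree at least $3$ and $Q$ has degree at least $5$.
By (a), we may assume that $Q$ has order at most $n$.
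Finally,
\[
J + \widetilde J - 3v_{n+1}^2 = \Big( \widetilde J + \frac23 v \dx (v_n^2) \Big) - D \dx (v_n^2).
\]
Every monomial in the bracket or in $\dx (v_n^2)$ contains at most $2n+1$ derivatives.
Repeated use of (a) writes the right side as $\sum_{k \ge 1} D^{k-1} J_k$.
\end{proof}

\subsection{Interpolation}

Given $a \in \R$, we set, for $x>a$,
\[
\lambda := \frac{1}{x-a}, \quad b := |v|+\lambda, \quad \beta_k := \lambda + \sum_{j=0}^k |v_j|^{\frac{1}{j+1}}.
\]
We divide $(a,\infty)$ into intervals $I$ with $\int_I b \, dx =1$.
On each of them, $W$ and $x-a$ vary at most by a factor $e$.
We put $\nu_k^2 := \int_I (v_k^2 + b^{2k+2}) dx$.

\begin{lem} \label{lem:GN}
Let $n \ge 1$ and $\eta>0$.
\begin{enumerate}
\item[(i)] $\int_I \beta_n^{2n+2} dx \lesssim \nu_n^2$ and $\int_I \beta_{n-1}^{2n+2} dx \le \eta \int_I v_n^2 dx + C_\eta \int_I b^{2n+2} dx$.
\item[(ii)] If $Q$ is a monomial of weight $2n+5$, order at most $n$, and degree at least $5$, then $\int_I |Q| dx \lesssim \| v \|_{L^\infty (I)}^3 \nu_n^2$.
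\item[(iii)] If $i,j \ge 1$ and $i+j=n+2$, then $\int_I (|v_iv_j| + |v^2 v_{n+1}| + |v^3 v_n|) dx \lesssim \nu_1 \nu_{n+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
All norms are taken on $I$.
H\"older's inequality and $\int_I b=1$ give $|I|^{-\frac{2n+1}{2n+2}} \le \| b \|_{L^{2n+2}}$, and hence $|I|^{-n} \| v \|_{L^2} \le \nu_n$.
The Gagliardo-Nirenberg inequality on an interval \cite{Nir59} therefore yields, for $0 \le j \le n$,
\begin{equation} \label{GN}
\| v_j \|_{L^{\frac{2n+2}{j+1}}} \lesssim \| v \|_{L^{2n+2}}^{1-\frac jn} \nu_n^{\frac jn}, \quad
\| v_j \|_{L^{\frac{2n}{j}}} \lesssim \| v \|_{L^\infty}^{1-\frac jn} \nu_n^{\frac jn}.
\end{equation}
The first estimate and Young's inequality give (i), because $\frac jn \cdot \frac{2n+2}{j+1}<2$ for $j<n$.

For (ii), let the degree be $5+r$, and put $\frac{1}{p_1} := \frac{2n+5}{2n+2}$ and $\frac{1}{p_2} := \frac{2n-r}{2n}$.
By \eqref{GN},
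\[
\| Q \|_{L^{p_1}} \lesssim \nu_n^{2/p_1}, \quad \| Q \|_{L^{p_2}} \lesssim \| v \|_{L^\infty}^{3+r\frac{n+1}{n}} \nu_n^{2/p_2}.
\]
Choose $\vartheta \in [0,1)$ with $\frac{\vartheta}{p_1} + \frac{1-\vartheta}{p_2}=1$.
Then $(1-\vartheta)(3+r\frac{n+1}{n})=3$, and H\"older's inequality gives (ii).

For (iii), \eqref{GN} and its proof show that $|I|^{-n} \| v_1 \|_{L^2} \lesssim \| v_{n+1} \|_{L^2} + |I|^{-n-1} \| v \|_{L^2} \lesssim \nu_{n+1}$.
Interpolation applied to $v_1$ then gives $\| v_j \|_{L^2} \lesssim \nu_1^{1-\frac{j-1}{n}} \nu_{n+1}^{\frac{j-1}{n}}$ for $1 \le j \le n+1$.
Moreover, $\| v^2 \|_{L^2} \le \nu_1$, and $\| v v_n \|_{L^2} \lesssim \nu_{n+1}$ by (i).
We conclude by the Cauchy-Schwarz inequality.
\end{proof}

\subsection{The a priori estimate}

Let $n \ge 2$, $\alpha \in \{0,4\}$, and $\ell>0$, and let $a=a(t)$ be a Lipschitz function.
We define $\lambda$, $b$, and $\beta_k$ with $a=a(t)$, and set
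\[
\chi (t,x) := \rho \Big( \frac{x-a(t)}{\ell} \Big), \quad \rho (y) := y_+^{2n+6} (1+y_+)^{\alpha-2n-6}.
\]
For $x>a(t)$ and $k \ge 1$, we have
\begin{equation} \label{chi}
0<\chi_x \lesssim \lambda \chi, \quad |\dx^k \chi| \lesssim \lambda^{k-1} \chi_x, \quad \dt \chi = -a' \chi_x.
\end{equation}
In particular, $\chi W$ and $\chi_x W$ are comparable to constants on each interval $I$.
We may thus multiply the estimates of Lemma \ref{lem:GN} by these weights and sum over $I$.
We set
\begin{gather*}
\Nc (t) := \int \chi W (v_n^2 + b^{2n+2}) dx, \quad \Dc (t) := \int \chi_x W (v_{n+1}^2 + b^{2n+4}) dx, \\
\omega (t) := \| v(t) \|_{L^\infty (a(t),\infty)}^3 + \int_{a(t)}^\infty v_1^2 dx, \\
\Gamma := \sup_{0 \le t \le T} \int \chi W \lambda^{2n+2} dx + \int_0^T \int (\chi \lambda^{2n+5} + |a'|^{n+2} \chi_x) W dxdt.
\end{gather*}

\begin{prop} \label{prop:energy}
If $\int_0^T \omega \, dt \le C_0$, then $\sup_{[0,T]} \Nc + \int_0^T \Dc \, dt \lesssim_{C_0} \Nc (0) + \Gamma$.
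\end{prop}

\begin{proof}
Let $\mathcal{E} := \int \chi W P dx$ with $P$ as in Lemma \ref{lem:alg}.
We have $|\widetilde P| \lesssim \beta_{n-1}^{2n+2}$.
By Lemma \ref{lem:GN} (i), we can fix $\Lambda$ so large that
\[
\int \chi W |P| dx \lesssim \Nc \le C \mathcal{E} + C' \int \chi W \lambda^{2n+2} dx.
\]
We multiply \eqref{density} by $\chi$ and integrate.
By \eqref{chi} and $|a'| \beta_n^{2n+2} \le \beta_n^{2n+4} + |a'|^{n+2}$, and since $|P| \lesssim \beta_n^{2n+2}$,
\[
\mathcal{E}' + 3 \int \chi_x W v_{n+1}^2 dx \lesssim \int \chi_x W (\beta_n^{2n+4} + |a'|^{n+2}) dx + \int \chi W (|Q| + K|P|) dx.
\]
The last integral is $O(\omega \Nc)$ by Lemma \ref{lem:GN} (ii).
By Lemma \ref{lem:GN} (i) with $n+1$ in place of $n$, the term with $\beta_n$ is absorbed by the left side, up to a multiple of
\[
\int \chi_x W b^{2n+4} dx \lesssim \int \chi W b^{2n+5} dx \lesssim \omega \Nc + \int \chi W \lambda^{2n+5} dx.
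\]
Therefore $\Nc (t) + \int_0^t \Dc \, dt' \lesssim \Nc (0) + \Gamma + \int_0^t \omega \Nc dt'$, and Gronwall's inequality applies.
\end{proof}

\section{Amplification of incoming waves} \label{S:amp}

Given $n \ge 2$, $R \ge 2$, and $N \ge R^6$, we put $\tau := R^{-7}$ and
\[
\Ic (h;t_*) := \int \dx^n h(x) \, \phi \Big( \frac{x-3N^2t_*}{N^2 \tau} \Big) e^{iNx} dx.
\]
This measures the wave of frequency $N$ in $h$ that reaches the origin at time $t_*$ under the linear flow.
The following proposition is the key step.

\begin{prop} \label{prop:jump}
For each $n \ge 2$, there is $A_n \ge 2$ with the following property.
Let $R \ge A_n$, $N \ge R^6$, $1 \le t_1 \le R$, and $T := t_1+R^{-1}$.
Let $v$ be a Schwartz solution on $[0,T]$ whose datum satisfies
\begin{gather}
\| h \|_{Z^{6,3}} < R, \quad \| U(0) \|_{L^\infty} < \log R, \label{H1} \\
|\Ic (h;t_*)| > R^{A_n} (1+\| h \|_{H^n}) \quad \text{for all } t_* \in \tau \Z \cap [1,2R]. \label{H2}
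\end{gather}
If $\mu (t_1,R) \ge A_n \log N$, then $\mu (T,R^3) > R$.
\end{prop}

In the rest of this section, we assume for contradiction that
\begin{equation} \label{contra}
\mu (T,R^3) \le R,
\end{equation}
and we write $M := \mu (t_1,R) \le R$.
The parameter $R$ is large, and $C$ depends only on $n$ and $\kappa$.
Interpolation on unit intervals and \eqref{H1} give $\| x^2 \dx^j h \|_{L^2} \lesssim R$ for $j \le 2$. Hence
\begin{equation} \label{tail}
|h(x)| \lesssim R x^{-2}, \quad |U(0,x)| \lesssim R x^{-\frac32} \quad \text{for } x \ge 1.
\end{equation}

\subsection{The solution far to the right}

\begin{lem} \label{lem:right}
There is $a_0 \in [2R^2,R^4]$ such that the following hold for $0 \le t \le T$:
\begin{gather}
\int_0^T \Big( \| v \|_{L^\infty (a_0,\infty)}^3 + \int_{a_0}^\infty v_1^2 dx \Big) dt \lesssim 1, \label{R1} \\
\int \sech \Big( \frac{x-y}{\ell} \Big) e^{U} dx \lesssim R \ell \quad \text{for } y \ge a_0, \ \ell \ge R, \label{R2} \\
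W \sim 1 \ \text{ on } [a_0+R^2,\infty), \quad \int_{a_0+R^2}^\infty (x-a_0)^2 (v_1^2+v^4) dx \lesssim R^{\frac23}. \label{R3}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{contra} and the pigeonhole principle, we can choose $a_0$ with
\[
\int_0^T \int_{a_0-R}^{a_0+R^2} v_1^2 dxdt \le \frac{\eps_0}{2}.
\]
Let $T' \le T$ be maximal with $\int_0^{T'} \int_{a_0-R}^\infty v_1^2 dxdt \le \eps_0$.
We prove the estimates on $[0,T']$ and then show that $T'=T$.

By \eqref{tail}, Lemma \ref{lem:epsreg} applies with $\ell_0=R$ at every $x \ge a_0$. This gives \eqref{R1}.
Lemma \ref{lem:eU} and \eqref{H1} then give \eqref{R2}.

We apply Proposition \ref{prop:energy} with $n=2$, $\alpha=4$, $\ell=R^2$, and $a(t) \equiv a_0$.
Since $W \le 1+e^U$, \eqref{R2} shows that $\Gamma \lesssim R\ell^{-5} + TR\ell^{-8} \lesssim R^{-9}$.
By \eqref{tail} and $\rho (y) \le y^4$, we have $\Nc (0) \lesssim \ell^{-4} R^2 + \ell^{-5} \lesssim R^{-6}$.
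Hence $\Nc \lesssim R^{-6}$, and Lemma \ref{lem:GN} (i) gives
\begin{equation} \label{R4}
\int_{a_0+R^2}^\infty (x-a_0)^4 W (|v_1|^3+v^6) dx \lesssim R^2.
\end{equation}

Since $|\dx W^{1/6}| \le W^{1/6} |v|$, the oscillation of $W^{1/6}$ on an interval $[y-R,y+R] \subset [a_0+R^2,\infty)$ is $O(R^{5/6} R^{-1})$.
On the other hand, for $\Phi (x) := \int_{-\infty}^{(x-y)/R} \phi$, the quantity $-\int \Phi v \, dx$ is a weighted mean of $U$ over this interval.
It is $O(1)$ by \eqref{mass}, \eqref{tail}, and Lemma \ref{lem:mean}.
Thus $|U| \lesssim 1$ at some point of the interval, and so $W \sim 1$ on all of it.
Now \eqref{R3} follows from \eqref{R4} and H\"older's inequality.

In particular, $\int_0^{T'} \int_{a_0+R^2}^\infty v_1^2 dxdt \lesssim R \cdot R^{\frac23-4}$, which is less than $\eps_0/4$.
Hence $T'=T$.
\end{proof}

\subsection{A quiet time interval}

By \eqref{contra}, Lemma \ref{lem:mean} with $\ell=\mu=R$, and \eqref{Poin}, we have
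\begin{equation} \label{crude}
|v(t,x)| \lesssim 1 + \Big( R \int_{-R^3}^\infty v_1^2 dy \Big)^{\frac12} \quad \text{for } x \ge -R^3+R, \ 0 \le t \le T.
\end{equation}
The interval $[t_1,T]$ has length $R^6 \tau$.
So there is $t_* \in \tau \Z$ such that $[t_*-3\tau,t_*+\tau] \subset [t_1,T]$ and
\[
\int_{t_*-3\tau}^{t_*+\tau} \int_{-R^3}^\infty v_1^2 dxdt \le 5R^{-5} = 5R^2 \tau.
\]
We choose $t_0 \in [t_*-3\tau,t_*-2\tau]$ with $\int_{-R^3}^\infty v_1(t_0)^2 dx \le 5R^2$, and put $J := [t_0,t_*+\tau]$.
By \eqref{crude},
\begin{equation} \label{t0}
|v(t_0,x)| \le R^2/2 \quad \text{for } x \ge -R^3+R.
\end{equation}
Lemma \ref{lem:epsreg} therefore applies on $J$ with $\ell_0=R^{-2}$.
Together with the $L^2$ boundedness of $\mathcal{M}$, it gives
\begin{equation} \label{quiet}
\int_J \| v \|_{L^\infty (-R^3+2R,\infty)}^3 dt \lesssim 1, \quad \int_J \int_{-R^3+2R}^{a_0+R^2} v^4 dxdt \le R^C.
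\end{equation}

Next, we find a place where the gauge is exponentially small.

\begin{lem} \label{lem:layer}
There is $x_* \in [-R^3/2-R,-R]$ such that
\[
\int_{x_*}^{x_*+R^{-2}} e^{U(t,x)} dx \lesssim R e^{-\kappa M} \quad \text{for all } t \in J.
\]
\end{lem}

\begin{proof}
By \eqref{contra}, there is $y \in [-R^3/2,-2R]$ with $\int_0^T e_R(t,y) dt \le 1$.
Let $\Phi (x) := \int_{-\infty}^{(x-y)/R} \phi$, which equals $1$ for $x \ge -R$.
Lemma \ref{lem:mean} and \eqref{H1} give $\int_0^T |B_\Phi| dt \lesssim 1$.
By \eqref{mass},
\[
-\int \Phi' U(t_0) dx = \int \Phi v(t_0) dx \ge \kappa M - \log R - C.
\]
Hence $U(t_0,x_*) \le -\kappa M + \log R + C$ for some $x_* \in [y-R,y+R]$.

Let $G(t) := \int \sech (R^2 (x-x_*)) e^U dx$.
By \eqref{t0}, the region $|x-x_*| \le R^2$ contributes $O(Re^{-\kappa M})$ to $G(t_0)$.
By \eqref{R2} with $y=a_0$ and $\ell=R^4$, the remaining region contributes $O(R^5 e^{-R^4/2})$, which is smaller because $M \le R$.
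Lemma \ref{lem:eU} and \eqref{quiet} show that $G(t) \lesssim G(t_0)$ on $J$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:jump}}

Let $a(t)$ be continuous, equal to $a_0$ for $t \le t_*-2\tau$, equal to $x_*-3R^2$ for $t \ge t_*-\tau$, and linear in between.
We apply Proposition \ref{prop:energy} on $[0,t_*+\tau]$ with this $a(t)$, $\alpha=0$, and $\ell=1$.

By \eqref{R1} and \eqref{quiet}, and by the choice of $t_*$, we have $\int \omega \, dt \lesssim 1$.
Moreover,
\[
\chi \lambda^{2n+2} + \chi \lambda^{2n+5} + \chi_x \lesssim (1+x-a(t))^{-2}, \quad |a'| \lesssim R^{11}.
\]
So \eqref{R2} and \eqref{R3} give $\Gamma \le R^C$.
Put $\Theta := 1+\| h \|_{H^n}$. Then $\Nc (0) \lesssim \Theta^2$ by \eqref{tail}, and we obtain
\begin{equation} \label{high}
\sup_{[0,t_*+\tau]} \Nc + \int_0^{t_*+\tau} \Dc \, dt \le R^C \Theta^2.
\end{equation}
By \eqref{contra}, \eqref{R3}, and \eqref{quiet}, we also have
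\begin{equation} \label{low}
\int_0^{t_*+\tau} \mathcal{L} \, dt \le R^C, \quad \mathcal{L}(t) := \int_{a(t)+R^2}^\infty (x-a(t))^2 (v_1^2+b^4) dx.
\end{equation}

We now set $Y := W^{\frac12} v_n$.
Since $3 \dx W^{\frac12} = v W^{\frac12}$, the term $v v_{n+2}$ cancels in the equation for $Y$.
Using
\[
3 \dx^2 W^{\frac12} = \Big( v_1+\frac{v^2}{3} \Big) W^{\frac12}, \quad (\dt + \dx^3) W^{\frac12} = \Big( \frac{v^3}{27} - \frac{\kappa}{3} K \Big) W^{\frac12},
\]
we find constants $c_{ij}$ such that
\[
(\dt + \dx^3) Y = F := W^{\frac12} \bigg( \sum_{\substack{i+j=n+2 \\ i,j \ge 1}} c_{ij} v_iv_j + \frac13 v^2 v_{n+1} + \frac{1}{27} v^3 v_n \bigg) - \frac{\kappa}{3} KY.
\]
Let $\zeta$ be a smooth step function with $\zeta=0$ for $x \le x_*$, $\zeta=1$ for $x \ge x_*+R^{-2}$, and $|\zeta^{(j)}| \lesssim R^{2j}$.
We test the equation against
\[
\Psi := \zeta (x) \Psi_0, \quad \Psi_0 (t,x) := \phi \Big( \frac{x+3N^2(t-t_*)}{N^2 \tau} \Big) e^{i(Nx+N^3t)}.
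\]
We have $|(\dt + \dx^3) \Psi_0| \lesssim N^{-3} \tau^{-2}$.
For $t \le t_*-\tau$, the support of $\Psi_0(t)$ lies in $x \ge 2N^2 \tau \ge 2R^5$. For $t=t_*+\tau$, it lies in $x \le -2R^5$.
Thus $\Psi (t_*+\tau)=0$, and $\Psi (t)$ is always supported in $x \ge a(t)+3R^2$.
We get
\begin{equation} \label{test}
-\int Y(0) \Psi_0 (0) dx = \int_0^{t_*+\tau} \int \left( F\Psi + Y (\dt + \dx^3) \Psi \right) dxdt.
\end{equation}
We estimate each part of this identity.

\emph{The initial term.}
On the support of $\Psi_0(0)$, \eqref{tail} gives $|W^{\frac12}(0)-1| \lesssim RN^{-3}$.
Since $\| \Psi_0 (t) \|_{L^2} \lesssim N$, the left side of \eqref{test} equals $-\Ic (h;t_*) + O(\Theta)$.

\emph{The nonlinear terms.}
Each interval $I$ that meets the support of $\Psi (t)$ lies in $x \ge a(t)+R^2$, because $3>e$.
There we have $\chi \sim 1$ and $\chi_x \sim (x-a(t))^{-2}$.
By Lemma \ref{lem:GN} (iii) and the Cauchy-Schwarz inequality, the bracket in $F$ contributes $O(\mathcal{L}^{1/2} \Dc^{1/2})$ to $\int |F\Psi| dx$.
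By Minkowski's inequality, $\| K \|_{L^2(a(t)+R^2,\infty)} \le \mathcal{L}$, so $KY$ contributes $O(\mathcal{L} \Nc^{1/2})$.
Hence \eqref{high} and \eqref{low} give $\iint |F\Psi| dxdt \le R^C \Theta$.

\emph{The error of the wave packet.}
The term $\zeta (\dt + \dx^3) \Psi_0$ contributes at most $C T N^{-3} \tau^{-2} \cdot N \sup \Nc^{1/2} \le R^C \Theta$.

\emph{The cutoff.}
The terms in which a derivative falls on $\zeta$ are $O(R^6N^2)$.
They are supported in $\Omega := [t_*-\tau,t_*+\tau] \times [x_*,x_*+R^{-2}]$, where $\chi_x \gtrsim R^{-4}$.
By H\"older's inequality, Lemma \ref{lem:GN} (i), \eqref{high}, and Lemma \ref{lem:layer},
\[
\iint_\Omega |Y| \le \Big( \iint_\Omega W \beta_n^{2n+4} \Big)^{\frac{n+1}{2n+4}} \Big( \iint_\Omega W \Big)^{\frac{1}{2n+4}} \le R^C \Theta \, e^{-\frac{\kappa M}{3(n+2)}}.
\]
Since $M \ge A_n \log N$, the exponential is at most $N^{-2}$ when $A_n \ge 6(n+2)/\kappa$.

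Altogether, $|\Ic (h;t_*)| \le R^C \Theta$ with $C$ independent of $A_n$.
This contradicts \eqref{H2} if $A_n$ is large. \qed

\section{Blow-up in finite time} \label{S:proof}

\subsection{The iteration}

We may assume that $A_n$ is nondecreasing in $n$.
Let $R_1 \ge 2$ and $R_{j+1} := R_j^3$, and let $n_j \ge 2$ and $N_j \ge R_j^6$ be given.
We say that $h \in Z^{6,3}$ is \emph{admissible at level $j$} if $h \in H^{n_j}(\R)$, if \eqref{H1} and \eqref{H2} hold with $(n,R,N)=(n_j,R_j,N_j)$, and if
\begin{equation} \label{param}
R_j \ge A_{n_j}, \quad A_{n_j} \log N_j < R_j^{\delta/3}.
\end{equation}
Here $\delta$ is as in Proposition \ref{prop:growth}.

\begin{lem} \label{lem:iter}
\begin{enumerate}
\item[(i)] Let $h$ be admissible at every level, and let $1 \le t_1 \le R_1$ and $t_1<T_+(h)$. If $\mu (t_1,R_1) > A_{n_1} \log N_1$, then $T_+(h) \le t_1+1$.
\item[(ii)] If $h$ is admissible at all sufficiently large levels, then $T_+(h)<\infty$.
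\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $T_+(h)>t_1+1$.
Put $t_{j+1} := t_j + R_j^{-1}$, so that $t_j \le \min (t_1+1,R_j)$.
If $h \in \Sc$, Proposition \ref{prop:jump} and \eqref{param} show inductively that
\[
\mu (t_{j+1},R_{j+1}) > R_j = R_{j+1}^{1/3} > A_{n_{j+1}} \log N_{j+1}.
\]
In particular, $\int_0^{t_1+1} E \, dt \ge R_j$.

For general $h$ and fixed $j$, we approximate $h$ by Schwartz functions in $Z^{6,3} \cap H^n$, where $n := \max_{i \le j} n_i$.
By Theorem \ref{LWP}, their solutions exist on $[0,t_1+1]$ and converge in $C([0,t_1+1];\X^1)$.
The first $j$ steps of the induction use only finitely many strict inequalities, so they apply to these solutions.
We again obtain $\int_0^{t_1+1} E \, dt \ge R_j$.
Since $j$ is arbitrary, this is a contradiction.

(ii) By \eqref{H2}, $h \neq 0$.
If $T_+(h)=\infty$, Proposition \ref{prop:growth} gives $\mu (R_j,R_j) \ge R_j^{\delta/3}$ for large $j$.
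We apply (i) to the sequence starting at such a level $j$, with $t_1=R_j$.
\end{proof}

Let $\psi_R \in C_c^\infty ((1,7R))$ be equal to $1$ on $[2,6R+1]$, with all derivatives bounded uniformly in $R$.
The incoming waves are the even functions
\[
H_j(x) := N_j^{-1} \psi_{R_j} (|x|/N_j^2) \cos (N_j x).
\]
For $s,k \ge 0$, they satisfy
\begin{equation} \label{Hj}
\| H_j \|_{H^s} \lesssim N_j^s R_j^{\frac12}, \quad \| |x|^k H_j \|_{L^2} \lesssim N_j^{2k} R_j^{k+\frac12}.
\end{equation}
Below we always have $N_{j+1} \ge N_j^3$, so their supports are disjoint.
Let $\Ic_j$ denote $\Ic$ with the parameters of level $j$.
Its test function is supported where $\psi_{R_j}=1$.
Hence, for large $R_j$ and $1 \le t_* \le 2R_j$,
\begin{equation} \label{signal}
|\Ic_j (H_j;t_*)| \ge \frac14 N_j^{n_j+1} R_j^{-7}, \quad \Ic_j (H_i;t_*)=0 \quad \text{for } i \neq j.
\end{equation}
The functions $g$ below are even. By \eqref{reverse}, it suffices to treat $T_+$, since $T_-$ is handled in the same way with $-f(-\,\cdot)$ in place of $f$.
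The last assertion of Theorem \ref{BU} follows from Lemma \ref{lem:cont}.

\subsection{Proof of Theorem \ref{BU} (i)}

Let $n_j \equiv n := [s]$ and $\sigma := (s+n+1)/2$, so that $s<\sigma<n+1$.
Take $R_1=2$ and $N_j := R_j^B$, where $B \ge 6$ satisfies
\[
B(\sigma-s) \ge k+2, \quad B(n+1-\sigma) \ge A_n+17.
\]
By \eqref{Hj} and $s \ge 2k$, the series $g := \sum_j N_j^{-\sigma} H_j$ converges in $Z^{s,k}$.

Fix $f \in Z^{s,k}$ and a bounded interval of values of $\theta$.
For $h=f+\theta g$, \eqref{H1} and \eqref{param} hold at all large levels.
By \eqref{signal}, $\Ic_j (h;t_*)$ is an affine function of $\theta$ whose slope has modulus at least $\frac14 R_j^{A_n+10}$.
So, for each $t_*$, the inequality in \eqref{H2} fails on a set of $\theta$ of measure $O(R_j^{-10})$.
There are $O(R_j^8)$ values of $t_*$, and $\sum_j R_j^{-2}<\infty$.
By the Borel-Cantelli lemma, for almost every $\theta$, the datum $h$ is admissible at all large levels.
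Lemma \ref{lem:iter} (ii) completes the proof. \qed

\subsection{Proof of Theorem \ref{BU} (ii)} \label{S:Schwartz}

Let $B_n := 6(A_n+9)$, and let $C_n$ be a constant for which the first estimate in \eqref{Hj} holds with $s=n$.
We choose $R^*(n)$ so large that
\[
\log R^*(n) \ge A_nB_n + C_n + \| f \|_{H^n} + \| \dx^n f \|_{L^1}.
\]
Fix $n_1 \ge 7$ and a large $R_1 \ge R^*(n_1)$.
Put $n_{j+1} := n_j+1$ if $R_{j+1} \ge R^*(n_j+1)$, and $n_{j+1} := n_j$ otherwise.
Then $n_j \to \infty$ and $R_j \ge R^*(n_j)$ for all $j$.
We set
\[
N_j := R_j^{B_{n_j}}, \quad g := \sum_j N_j^{-n_j-\frac12} H_j.
\]
Since $n_j \to \infty$, \eqref{Hj} shows that $g \in \Sc$.
Moreover, \eqref{param} holds at every level.

We estimate $\| g \|_{H^{n_j}} \le C_{n_j} \sum_i N_i^{n_j-n_i-\frac12} R_i^{\frac12}$.
A term with $n_i \ge n_j$ is at most $R_i^{-1}$.
If $d := n_j-n_i \ge 1$, then $i \le j-d$, and the term is at most $N_i^d \le N_j^{d3^{-d}} \le N_j^{1/3}$.
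Since $j \le \log R_j$, we get
\[
1+\| f+\theta g \|_{H^{n_j}} \le C (1+|\theta|) (\log R_j)^2 N_j^{\frac13}
\]
with an absolute constant $C$.
On the other hand, \eqref{signal} and $N_j^{1/6} = R_j^{A_{n_j}+9}$ give
\[
|\Ic_j (f+\theta g;t_*)| \ge \frac{|\theta|}{4} R_j^{A_{n_j}+2} N_j^{\frac13} - C \log R_j.
\]
Hence, for $\theta \neq 0$, the datum $f+\theta g$ is admissible at all large levels, and Lemma \ref{lem:iter} (ii) applies. \qed

\subsection{Proof of Theorem \ref{LS}}

The equation is invariant under $v \mapsto r v(r^3t,rx)$, and this scaling preserves the supremum of the primitive.
If $\| h \|_{\X^1} \le \eps$ and $r=\eps^{-2/3}$, the rescaled datum is bounded in $\X^1$.
Theorem \ref{LWP} then gives $T_+(h) \gtrsim r^3 = \eps^{-2}$.

For the upper bound, let $L := \eps^{-100}$.
Take $g$ as in \S \ref{S:Schwartz} with $f=0$, $n_1 \ge \max (7,s)$, and $R_1 := L^4$.
Let $\psi \in C_c^\infty ((-2,2))$ equal $1$ on $[-1,1]$, and set
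\[
h(x) := 4\eps L^{-\frac12} \psi (x/L) \cos x + g(x).
\]
Integration by parts shows that the primitive of $H_j$ is $O(N_j^{-2})$.
Hence $\| h \|_{\X^s} \lesssim \eps$ and $\| h \|_{Z^{6,3}} \lesssim L^3$.
The first term of $h$ does not contribute to any $\Ic_j$.
Its $H^n$ norm is bounded by a constant depending only on $n$, which we include in $C_n$.
The estimates in \S \ref{S:Schwartz} then show that $h$ is admissible at every level when $\eps$ is small.

Let $t_1 := C_1 \eps^{-2} \log (1/\eps) \le L^{1/20}$, and suppose that $T_+(h)>t_1$. We claim that
\begin{equation} \label{train}
\mu (t_1,R_1) \gtrsim \eps^2 t_1.
\end{equation}
We may assume that $\mu (t_1,R_1) \le L^{1/20}$.
Lemma \ref{lem:mean} with $\ell=L^{1/4}$ gives $|m_\ell (t,x)| \lesssim L^{1/20}$ for $|x| \le 2L$ and $t \le t_1$.
By \eqref{Poin}, $\int_0^{t_1} \int_{-2L}^{2L} v^2 dxdt \lesssim L^{13/20}$.

Let $\Psi := \phi (\frac{x+3t}{L}) e^{i(x+t)}$, so that $|(\dt + \dx^3) \Psi| \lesssim L^{-2}$. We have
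\[
\frac{d}{dt} \int v_1 \Psi dx = \int \left( v_1 (\dt + \dx^3) \Psi - vv_1 \dx^2 \Psi - \kappa v_1^2 \dx \Psi \right) dx.
\]
Thus $\int v_1 \Psi dx$ changes by $O(L^{7/20})$ on $[0,t_1]$.
At $t=0$, its modulus is at least $\eps L^{1/2} = L^{49/100}$.
Since $\| \Psi \|_{L^2} \lesssim L^{1/2}$, we get $\int_{-2L}^{2L} v_1^2 dx \gtrsim \eps^2$ on $[0,t_1]$, which proves \eqref{train}.

Finally, $A_{n_1} \log N_1 = 400 A_{n_1} B_{n_1} \log (1/\eps)$.
For large $C_1$, \eqref{train} and Lemma \ref{lem:iter} (i) give $T_+(h) \le t_1+1$.
Replacing $\eps$ by a constant multiple completes the proof. \qed

\end{document}
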